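# Symplectic invariance and mutations of topological recursion free energies, with closed formulas beyond strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee, Hock and Marchal computed the topological recursion free energies $F_g$, $g\ge2$, of the mirror curves of strip geometries. We prove two transformation laws for $F_g$ on spectral curves of arbitrary genus. The first is covariance under $GL_2(\mathbb C)$, with explicit corrections in special frames. The second gives the change under a mutation $y\mapsto y+\kappa\log(1-e^x/c)$. We deduce closed formulas for rational curves with $y=\log z$ and arbitrary $dx$, and for non-resonant rigid plane curves of any degree. For the latter, $F_g$ is a finite sum of polylogarithms over roots of a Kac–Moody algebra.

## 1. Known results and what is new

Throughout, $g\ge2$ and

$$b_g=\frac{B_{2g}}{2g\,(2g-2)!},\qquad \chi_g=\frac{B_{2g}}{2g(2g-2)},\qquad S(v)=\frac{2\sinh(v/2)}{v}.$$

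Put $L(w)=\mathrm{Li}_{3-2g}(w)$ for $w\ne1$, and $L(1)=\zeta(3-2g)$. Then $L(w)=L(1/w)$.

The main result of [BHM] concerns the strip curves

$$x=\sum_i\rho_i\log(1-z/z_i)-(1+f)\log(-z),\qquad y=\log z,\qquad \rho_i=\pm1.$$

It states that

$$F_g=-\frac{b_g}{2}\sum_{i,j}\rho_i\rho_j\,L(z_i/z_j).\tag{1.1}$$

The strongest related results that I know are these.

- **Changes of frame.** In general $F_g$ is not invariant under $x\leftrightarrow y$ [BS, BHLMR]. For meromorphic $x,y$, Eynard and Orantin [EO13] express the defect through integrals of $\omega_{g,1}$. Hock [H] expresses it as a sum of residues, allowing logarithms, and evaluates these for certain curves with unramified $y$. General symplectic invariance is discussed as an open problem in [BE, §3.3] and [BCGF, §5.1].
- **Logarithmic recursion.** Hock, Marchal and Orantin [HMO] define free energies for logarithmic topological recursion, prove variational formulas, and recover the strip free energies from their definition.
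- **Toric mirror curves.** The remodeling theorem [EO15, FLZ] identifies $F_g$ with a Gromov–Witten potential. For these curves, framing independence and closed formulas such as that of [BK] can be imported from the A-model.
- **Mutations.** In the topological vertex formalism, mutations (Hanany–Witten moves) are expected to change the partition function only by factors from parallel external legs. See [HZ, BCL] for prescriptions and checks.

The new results are as follows.

1. Theorem 1 proves symplectic invariance for meromorphic differentials $dx,dy$ in any genus, and determines the defect in admissible special frames.
2. Theorem 2 extends (1.1) to arbitrary complex weights and poles of any order.
3. Theorem 3 is an exact mutation formula in any genus, including the constant term. Adding one leg to a strip is its degree-one case.
4. Theorem 4 is a closed formula for an infinite class of singular plane curves. Its polylogarithms have arbitrarily large integer coefficients, whereas a general strip has only $\pm1$.

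Theorems 1–3 use the $x$–$y$ swap theorem of [ABDKS]. Theorem 4 also uses, at one step, the factorization theorem of the preprint [CCFZ]. Both inputs are stated below.

## 2. Definitions and statements

A *spectral curve* consists of a compact connected Riemann surface $\Sigma$, its fundamental bidifferential $B$ normalized on $A$-cycles, and two linearly independent meromorphic differentials $dx,dy$ without common zeros. The differentials may have residues and periods, and $x,y$ denote local primitives. We call their span the *pencil*.

The pair $(x,y)$ is *admissible* if every zero of $dx$ is simple and $dy$ is holomorphic there. A member of the pencil is *generic* if its zeros are simple and, at every pole of the pencil, it has the largest pole order occurring in the pencil. Since $dy/dx$ is nonconstant, all but finitely many lines of the pencil are generic.

An admissible pair may have two kinds of special points.

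- A *vital point* $a$ is a simple pole of $dy$ where $dx$ is holomorphic. Put $\rho_a=\operatorname{Res}_a dy$.
- A *Gaussian point* $b$ is a double pole of $dy$ where $dx$ is holomorphic. Put $t_b=-\operatorname{Res}_b(x-x(b))\,dy$.

If $dx$ is generic, the pair is admissible and has no special points.

Define $\theta_h$ and $N_g$ by

$$\frac{\rho}{S(v/\rho)}=\sum_{h\ge0}\theta_h(\rho)v^{2h},\qquad N_g(\rho,\kappa)=\sum_{h=0}^g\theta_h(\rho)\theta_{g-h}(\kappa).$$

These are odd in each argument, and $N_g(1,1)=[v^{2g}]S(v)^{-2}=-b_g$.

For an admissible pair, logarithmic topological recursion [ABDKS] starts from $\omega_{0,1}=-y\,dx$ and $\omega_{0,2}=B$. The stable $\omega_{h,n}$, those with $2h-2+n>0$, are the unique symmetric meromorphic multidifferentials with the following properties. Here $p$ is any zero of $dx$ and $\sigma$ is its local involution.

**(L1)** $\omega_{h,n+1}(z,I)+\omega_{h,n+1}(\sigma z,I)$ is holomorphic and vanishes at $z=p$.

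**(L2)** The expression
$$\omega_{h-1,n+2}(z,\sigma z,I)+\sum_{h_1+h_2=h,\ I_1\sqcup I_2=I}\omega_{h_1,|I_1|+1}(z,I_1)\,\omega_{h_2,|I_2|+1}(\sigma z,I_2)$$
is holomorphic and vanishes to order at least two at $z=p$.

**(L3)** The stable $\omega_{h,n}$ have zero $A$-periods and poles only at the zeros of $dx$, with one exception. At a vital point $a$, the form $\omega_{h,1}$ has the principal part of $-\theta_h(\rho_a)\,\partial_x^{2h}\log(x-x(a))\,dx$.

Without vital points this is the ordinary recursion of [EO07]. With $d\Phi=-y\,dx$, set

$$F_g(x,y)=\frac1{2-2g}\sum_p\operatorname{Res}_p\Phi\,\omega_{g,1}.$$

The sign of $\omega_{0,1}$ does not affect $F_g$, so this agrees with [BHM]. Define also

$$\widehat F_g(x,y)=F_g(x,y)+\frac1{2-2g}\sum_aV_a+\chi_g\sum_bt_b^{2-2g},$$

$$V_a=-\operatorname{Res}_a\,(x-x(a))\Big(dy\int\omega_{g,1}+\frac1{2\,dx}\sum_{h=1}^{g-1}\omega_{h,1}\omega_{g-h,1}\Big).$$

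The constant of integration is irrelevant. The expression $V_a$ is not new: it appears for strips in [BHM], and [HMO] treats corrections at vital points in general.

**Theorem 1.** *Let $(x,y)$ and $(x',y')$ be admissible bases of the same pencil, related by a matrix of determinant $\Delta$. Then*
$$\widehat F_g(x',y')=\Delta^{2-2g}\,\widehat F_g(x,y).$$

In particular, the ordinary free energy

$$\mathcal F_g(x,y):=F_g(x+fy,y)$$

is the same for every $f\in\mathbb C$ for which $dx+f\,dy$ is generic. It is invariant under $SL_2(\mathbb C)$ and under $x\leftrightarrow y$. It equals $\widehat F_g(x,y)$ whenever $(x,y)$ is admissible.

If $x,y$ are meromorphic functions and both orderings are admissible, the theorem reads

$$F_g(x,y)-F_g(y,x)=\chi_g\Bigg(\sum_{\substack{e\text{ simple pole of }x\\ y(e)\ne\infty}}(\operatorname{Res}_e x\,dy)^{2-2g}-\sum_{\substack{e\text{ simple pole of }y\\ x(e)\ne\infty}}(\operatorname{Res}_e y\,dx)^{2-2g}\Bigg).$$

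**Theorem 2.** *Let $\Sigma=\mathbb P^1$ and $y=\log z$, and let $dx$ be any rational differential not proportional to $dy$. Write $x=\sum_i\rho_i\log(1-z/z_i)+R(z)$, where the $z_i$ are the simple poles of $dx$ in $\mathbb C^*$ and the $\rho_i$ are their residues. Then*

$$\mathcal F_g=\frac12\sum_{i,j}N_g(\rho_i,\rho_j)L(z_i/z_j)-\sum_i\theta_g(\rho_i)\,\big((z\partial_z)^{2g-2}R\big)(z_i)+\chi_g\sum_b\big(\operatorname{Res}_b\log(z/b)\,dx\big)^{2-2g},$$

*where $b$ runs over the double poles of $dx$ in $\mathbb C^*$.*

If $dx$ has simple zeros and has poles at $0$ and $\infty$, this is the ordinary $F_g(x,y)$. Taking $\rho_i=\pm1$ and $dR\propto dz/z$ gives (1.1).

For $\rho_i=1/\epsilon_i$, a pair $i\ne j$ contributes the coefficient of $\hbar^{2g-2}$ in

$$\sum_{n\ge1}\frac{(z_i/z_j)^n}{4n\sinh(n\hbar\epsilon_i/2)\sinh(n\hbar\epsilon_j/2)}.$$

So the refined conifold series, which [BHM] obtain by formally modifying their residue formula, arises from the ordinary recursion on a weighted curve.

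**Theorem 3.** *On a spectral curve of any genus, let $x=\log X$ with $X$ meromorphic, and let $dy$ have at most simple poles. Let $\kappa,c\in\mathbb C^*$, where $c$ is not a critical value of $X$. Suppose that $dy$ has residue $0$ or $-\kappa$ at each point of $X^{-1}(c)$. Put $\tilde y=y+\kappa\log(1-X/c)$, and assume that $d\tilde y$ is not proportional to $dx$. Then*

$$\mathcal F_g(x,\tilde y)-\mathcal F_g(x,y)=\sum_aN_g(\rho_a,\kappa)\,L\big(X(a)/c\big)+\frac{\deg X}{2}N_g(\kappa,\kappa)\,L(1).$$

*The sum is over the poles $a$ of $dy$ with $X(a)\in\mathbb C^*$, and $\rho_a=\operatorname{Res}_a dy$.*

### Rigid plane curves

In $\mathbb P^2$ let $D_i=\{Z_i=0\}$, with indices modulo $3$, and use the coordinate $-Z_{i+1}/Z_{i+2}$ on $D_i$. On each $D_i$ mark finitely many distinct points $P_{ij}$, with coordinates $q_{ij}\in\mathbb C^*$.

Let $C$ be an irreducible curve of degree $d$ that meets the triangle only at marked points. Suppose it has $m_{ij}\ge0$ branches at $P_{ij}$, all smooth and transversal to $D_i$. Then $\sum_jm_{ij}=d$ for each $i$. Call $C$ *rigid* if

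$$\sum_{i,j}m_{ij}^2=d^2+2.$$

By adjunction, its strict transform in the blow-up of the marked points is then a smooth rational curve. We equip it with $x=\log(Z_1/Z_3)$ and $y=\log(Z_2/Z_3)$.

Consider the lattice of integer arrays $\alpha=(n_{ij})$ whose three rows have a common sum $\deg\alpha$. Put

$$(\alpha,\alpha')=\sum n_{ij}n'_{ij}-\deg\alpha\,\deg\alpha',\qquad q^\alpha=\prod q_{ij}^{n_{ij}}.$$

Let $e_{ij}$ be the unit arrays. The vectors $\alpha_0=e_{11}+e_{21}+e_{31}$ and $\alpha_{ij}=e_{i,j+1}-e_{ij}$ are the simple roots of a star-shaped Kac–Moody root system. This root system and the rigidity condition are familiar from rigid local systems [K, CB].

The *class* of $C$ is $\beta=(m_{ij})$. Call $C$ *non-resonant* if $q^\alpha\ne1$ for all real roots $\alpha\ne\pm\beta$.

**Theorem 4.** *Let $C$ be a non-resonant rigid curve. Then $\beta$ is a real root, and*

$$\mathcal F_g(C)=b_g\Bigg(\frac12\sum_{\alpha>0,\ s_\beta\alpha<0}(\alpha,\beta)L(q^\alpha)-\sum_i\sum_{j<l}m_{il}\,L(q_{il}/q_{ij})-\frac{3d}2L(1)\Bigg).$$

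*The first sum is over the finitely many positive roots made negative by the reflection $s_\beta$.*

## 3. Proof of Theorem 1

**Lemma 5.** $\widehat F_g(\lambda x,\mu y+\nu x)=(\lambda\mu)^{2-2g}\widehat F_g(x,y)$ *for $\lambda\mu\ne0$.*

*Proof.* By (L1)–(L3), rescaling multiplies $\omega_{h,n}$ by $(\lambda\mu)^{2-2h-n}$. It multiplies $t_b$ by $\lambda\mu$. So each term of $\widehat F_g$ scales as claimed.

The shift $y\mapsto y+\nu x$ preserves the special points, the numbers $\rho_a,t_b$, and the stable $\omega_{h,n}$. It changes $\Phi$ by a holomorphic function of $x$, which contributes no residue by (L1). With $\xi=x-x(a)$, it changes $V_a$ by $-\nu\operatorname{Res}_a\xi\,d\xi\int\omega_{g,1}$. This vanishes because the principal part of $\int\omega_{g,1}$ is a multiple of $\xi^{1-2g}$. ∎

**Proposition 6.** *If $(x,y)$ is admissible and $dy$ is generic, then $\widehat F_g(x,y)=F_g(y,x)$.*

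This implies Theorem 1. Choose a generic $dw$ proportional to neither $dx$ nor $dx'$, and write

$$y=\mu w+\nu x,\qquad y'=\mu'w+\nu'x',\qquad x'=\lambda x+\tau w.$$

Lemma 5 and Proposition 6 give

$$\widehat F_g(x,y)=\mu^{2-2g}F_g(w,x),\qquad \widehat F_g(x',y')=(\lambda\mu')^{2-2g}F_g(w,x).$$

Since $\Delta=\lambda\mu'/\mu$, the theorem follows. The rest of this section proves Proposition 6.

### 3.1. The swap formula

Let $W_{h,n}=\omega_{h,n}/(dx_1\cdots dx_n)$, with $(x_1-x_2)^{-2}$ subtracted when $(h,n)=(0,2)$. Put

$$T=-u\big(S(u\hbar\partial_x)-1\big)y+\sum_{(h,n)\ne(0,1)}\frac{\hbar^{2h-2+2n}u^n}{n!}\Big(\prod_{i=1}^nS(u\hbar\partial_{x_i})\,W_{h,n}\Big)\Big|_{z_1=\dots=z_n=z}.$$

Define $\Omega_k=[\hbar^{2g}u^{k+1}]\,e^T\,dx$. For a one-form $\eta$, write $\nabla\eta=d(\eta/dy)$.

**Swap theorem** ([ABDKS], main theorem, $n=1$). *If $(x,y)$ and $(y,x)$ are admissible, the differential $\omega^\vee_{g,1}$ of $(y,x)$ is the finite sum*

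$$\omega^\vee_{g,1}=-\sum_{k\ge0}\nabla^k\Omega_k.\tag{3.1}$$

The first two coefficients are

$$\Omega_0=\omega_{g,1},\qquad\Omega_1=\frac1{2\,dx}\Big(\omega_{g-1,2}(z,z)+\sum_{h=1}^{g-1}\omega_{h,1}\omega_{g-h,1}\Big).$$

### 3.2. Reduction to the poles of $dy$

This step reproves the residue formula of [H] in our conventions. The form

$$\Theta=\sum_{k\ge2}\big((-\partial_y)^{k-1}x\big)\,\Omega_k$$

involves only derivatives of $x$ and $y$, so it is meromorphic on $\Sigma$. Its poles lie among the zeros of $dx$, the zeros of $dy$, and the poles of $dy$.

Near a point where $dx,dy$ are holomorphic, put $\Phi^\vee=-xy-\Phi$, so that $d\Phi^\vee=-x\,dy$. Integration by parts gives $\operatorname{Res}\phi\,\nabla\eta=-\operatorname{Res}(\partial_y\phi)\,\eta$. Hence (3.1) yields

$$\operatorname{Res}\Phi^\vee\omega^\vee_{g,1}=-\operatorname{Res}\big(\Phi^\vee\omega_{g,1}+x\,\Omega_1+\Theta\big).\tag{3.2}$$

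At a zero of $dy$, the forms $\omega_{g,1}$ and $\Omega_1$ are holomorphic. So the right side is $-\operatorname{Res}\Theta$.

At a zero $p$ of $dx$, the left side vanishes. Therefore

$$\operatorname{Res}_p\Theta=\operatorname{Res}_p\Phi\,\omega_{g,1}-\operatorname{Res}_p\frac{x\,\mathcal Q(z,z)}{2\,dx},$$

where $\mathcal Q(z_1,z_2)=\omega_{g-1,2}(z_1,z_2)+\sum_{h=0}^g\omega_{h,1}(z_1)\omega_{g-h,1}(z_2)$.

Applying (L1) in both variables shows that $\mathcal Q(z,z)+2\mathcal Q(z,\sigma z)+\mathcal Q(\sigma z,\sigma z)$ vanishes to order two at $p$. By (L2), so does $\mathcal Q(z,\sigma z)$. Thus the $\sigma$-invariant part of $x\,\mathcal Q(z,z)/dx$ is holomorphic, and the last residue is zero.

The residue theorem now gives

$$(2-2g)\big(F_g(y,x)-F_g(x,y)\big)=\sum_{e\text{ pole of }dy}\operatorname{Res}_e\Theta.\tag{3.3}$$

Fix a pole $e$ of $dy$, and let $r,s$ be the pole orders of $dx,dy$ there. Genericity gives $r\le s$. Admissibility gives $dx(e)\ne0$ when $r=0$.

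### 3.3. Vital points

Suppose $(r,s)=(0,1)$. We use the integration by parts from [BHM]. Put $\xi=x-x(e)$ and $\Xi=\sum_{k\ge2}\nabla^{k-1}\Omega_k$. Then $\operatorname{Res}_e\Theta=\operatorname{Res}_e\xi\,\Xi$.

By (3.1), $\nabla(\Omega_1+\Xi)=-\omega_{g,1}-\omega_{g,1}^\vee$. The form $\omega^\vee_{g,1}$ is holomorphic at $e$, so

$$\Xi=-\Omega_1-dy\int\omega_{g,1}+(\text{holomorphic function})\,dy.$$

Both $\xi\,dy$ and $\omega_{g-1,2}(z,z)$ are holomorphic at $e$. Hence $\operatorname{Res}_e\Theta=V_e$.

### 3.4. An order estimate at the other poles

Now let $\delta=r+s-2\ge0$. All stable $\omega_{h,n}$ are holomorphic at $e$. Choose a coordinate $z$ centred at $e$, and write

$$B=\frac{dz_1dz_2}{(z_1-z_2)^2}+B^{\rm hol}.$$

The operators $\partial_x$ and $\partial_y$ raise the order at $e$ by at least $r-1$ and $s-1$ respectively. Each term of $T$ is a power of $\hbar$ times $u^m\phi$, where $\phi$ is of one of three types.

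**Type I.** $\phi$ is a multiple of $\partial_x^{m-1}y$, with $m\ge3$ odd. The power of $\hbar$ is $m-1$. Since $\operatorname{ord}\partial_xy=r-s$, we have $\operatorname{ord}\phi\ge m(r-1)-\delta$.

**Type II.** $\phi$ is a multiple of a derivative of $\log\frac{z_1-z_2}{x_1-x_2}$ in $x_1,x_2$, of even total order $m$, restricted to the diagonal. Taylor expansion shows that $\phi$ is a polynomial of weight $m$ in the functions $\partial_x^{k+1}z/\partial_xz$, where the $k$-th function has weight $k$. That function has order at least $k(r-1)$. So $\operatorname{ord}\phi\ge m(r-1)$.

**Type III.** $\phi$ comes from a stable $\omega_{h,n}$, or from $B^{\rm hol}$ with $n=2$. Then $\operatorname{ord}\phi\ge nr+(m-n)(r-1)\ge m(r-1)+1$.

Consider a product of such terms contributing to $\Theta$. Let $m\ge3$ be its total degree in $u$, and suppose it has $n_I$ factors of type I and $n_{III}$ of type III. In $\Theta$ it is multiplied by $\pm(\partial_y^{m-2}x)\,dx$, and

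$$\operatorname{ord}\partial_y^{m-2}x\ge(m-2)(s-1)+1-r.$$

Adding orders, its contribution is

$$O\big(z^{(m-2-n_I)\delta+n_{III}}\big)\,\frac{dz}z.\tag{3.4}$$

Since $m\ge\max(3,3n_I)$, we have $m-2-n_I\ge1$ unless $(m,n_I)=(3,1)$. That exception is a single factor of order $\hbar^2$, and it is excluded because $g\ge2$. Hence $\operatorname{Res}_e\Theta=0$ whenever $\delta>0$.

If $\delta=0$, then (3.4) shows that type III factors give no residue. Any subleading Laurent coefficient of $dx$ or $dy$ also raises the order by at least one. We may therefore discard type III and replace $dx,dy$ by their leading monomials. Two cases remain.

**Case $(r,s)=(1,1)$.** After the replacement, $dy/dx$ is constant. Type I terms vanish, and $\partial_y^{m-2}x=0$ for $m\ge4$. A product of type II terms cannot have $m=3$. So $\operatorname{Res}_e\Theta=0$.

**Case $(r,s)=(0,2)$.** We may take $x=z$ and $y=t/z$, with $t=t_e$. Type II terms vanish. With $v(u)=\frac2\hbar\operatorname{artanh}\frac{\hbar u}2$, we find

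$$T=t\big(u/z-v(u/z)\big),\qquad(-\partial_y)^{k-1}x=(k-1)!\,t^{1-k}z^k.$$

The residue is a Laurent polynomial in $t$, so we may assume $t>0$. Then

$$\operatorname{Res}_e\Theta=\sum_{k\ge2}(k-1)!\,t^{1-k}\,[\hbar^{2g}u^{k+1}]e^{t(u-v(u))}=t\int_0^\infty[\hbar^{2g}]e^{-tv(u)}\,\frac{du}{u^2}.$$

We have $du/u^2=dv/(v^2S(\hbar v)^2)$. Define, coefficientwise in $\hbar$,

$$A(w)=\int_w^\infty\frac{e^{-tv}\,dv}{v^2S(\hbar v)^2}=\sum_j\hbar^{2j}A_j(w).$$

The integral over $u$ then equals $\lim_{u\to0}[\hbar^{2g}]A(v(u))$.

The functions $A_j$ for $j\ge1$ are analytic at $0$, and so is $A_0(w)-1/w-t\log w$. Moreover $v(u)/u$ is a series in $\hbar^2u^2$ with constant term $1$. Thus $[\hbar^{2k}]A_j(v(u))=O(u^{2k-1})$ for $k\ge1$. The limit is therefore $A_g(0)=-b_g(2g-2)!\,t^{1-2g}$, and

$$\operatorname{Res}_e\Theta=-\frac{B_{2g}}{2g}\,t^{2-2g}=(2-2g)\,\chi_g\,t^{2-2g}.$$

Substituting all these residues into (3.3) proves Proposition 6, and hence Theorem 1. ∎

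## 4. Proofs of Theorems 2 and 3

### 4.1. The term $V_a$

Put

$$\hat y=-\sum_{h\ge0}\hbar^{2h}\frac{\omega_{h,1}}{dx},\qquad\mathcal D_\rho=\sum_{h\ge0}\hbar^{2h}\theta_h(\rho)\,\partial_x^{2h}.$$

Let $a$ be a vital point of residue $\rho$, and put $\xi=x-x(a)$. By (L3), $\hat y=\mathcal D_\rho\log\xi+\hat r$, where $\hat r=\sum\hbar^{2h}r_h$ has holomorphic coefficients. We call $\hat r$ the *regular part* of $\hat y$.

Insert $\partial_x^{2h}\log\xi=-(2h-1)!\,\xi^{-2h}$ into the definition of $V_a$. Products of two singular parts give multiples of $\xi^{1-2g}d\xi$, which have no residue. The mixed products give

$$V_a=\mathcal V_\rho[\hat r]:=(2g-2)\,\theta_g(\rho)\,r_0^{(2g-2)}(a)+\sum_{h=1}^{g-1}(2h-1)\,\theta_h(\rho)\,r_{g-h}^{(2h-2)}(a),\tag{4.1}$$

with derivatives taken in $x$. This is linear in $\hat r$ and odd in $\rho$.

For a holomorphic function $\phi$, it follows that $\mathcal V_\rho[\mathcal D_\kappa\phi]=J(\rho,\kappa)\,\phi^{(2g-2)}(a)$, where

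$$J(\rho,\kappa)=(2g-2)\theta_g(\rho)\theta_0(\kappa)+\sum_{h=1}^{g-1}(2h-1)\theta_h(\rho)\theta_{g-h}(\kappa).$$

Since $(2h-1)+(2(g-h)-1)=2g-2$,

$$J(\rho,\kappa)+J(\kappa,\rho)=(2g-2)\,N_g(\rho,\kappa).\tag{4.2}$$

Now let $x=\log X$ and $\lambda_c=\log(1-X/c)$. Near $X=c$, put $\lambda_c^\circ=\lambda_c-\log(x-\log c)$, which is holomorphic. Then

$$\lambda_c^{(2g-2)}=-L(X/c)\quad(X\ne c),\qquad(\lambda_c^\circ)^{(2g-2)}\big|_{X=c}=\frac{B_{2g-2}}{2g-2}=-L(1).\tag{4.3}$$

For $h\ge1$, the form $\lambda_c^{(2h)}dx=-\mathrm{Li}_{1-2h}(X/c)\,dX/X$ is the differential of a rational function of $X$. Its only pole on the $X$-line is at $c$.

### 4.2. Proof of Theorem 2

By Theorem 1 we may exchange the names of $x$ and $y$. So let $x=\log z$ and $y=R+\sum_j\rho_j\lambda_{z_j}$. This pair is admissible because $dx$ has no zeros, and $F_g(x,y)=0$.

Property (L3) gives $\hat y=R+\sum_j\mathcal D_{\rho_j}\lambda_{z_j}$. By (4.1) and (4.3),

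$$V_{z_i}=(2g-2)\,\theta_g(\rho_i)\,R^{(2g-2)}(z_i)-\sum_jJ(\rho_i,\rho_j)\,L(z_i/z_j).$$

Sum over $i$, symmetrize using (4.2), divide by $2-2g$, and add the Gaussian terms. The result is $\widehat F_g=\mathcal F_g$. ∎

### 4.3. Proof of Theorem 3

The difference $d\tilde y-dy$ vanishes at every zero of $dx$, so $(x,\tilde y)$ is a spectral curve. Assume first that $(x,y)$ is admissible. Then so is $(x,\tilde y)$, and neither pair has Gaussian points.

**Step 1: the new differentials.** We claim that the mutation replaces $\hat y$ by $\hat y+\mathcal D_\kappa\lambda_c$ and leaves $\omega_{h,n}$ unchanged for $n\ge2$.

This replacement adds $\eta_h=-\theta_h(\kappa)\lambda_c^{(2h)}dx$ to $\omega_{h,1}$. Near a zero $p$ of $dx$, each $\eta_h$ is holomorphic and $\sigma$-invariant, and vanishes at $p$. So (L1) is preserved.

The expression in (L2) changes by products of two forms $\eta_h$, and by products of one $\eta_h$ with an expression from (L1). So (L2) is preserved.

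For $h\ge1$, $\eta_h$ is exact and has poles only over $c$. Where $dy$ has residue $0$, it creates the required principal part. Where $dy$ has residue $-\kappa$, it cancels the old one. So (L3) holds, and uniqueness proves the claim.

At each $p$, the primitive $\Phi$ changes by a holomorphic function of $x$, and $\omega_{g,1}$ changes by a holomorphic form. By (L1), $F_g(x,\tilde y)=F_g(x,y)$. Only the terms $V_a$ change.

**Step 2: the trace.** Summing over the sheets of $X$, we claim that

$$\operatorname{Tr}\hat y=\sum_a\mathcal D_{\rho_a}\lambda_{X(a)}+Ax+A',\tag{4.4}$$

where $A,A'$ are constants independent of $\hbar$.

For $h\ge1$, the push-forward $X_*\omega_{h,1}$ is a rational form. By (L1), the zeros of $dx$ contribute no poles to it. It is holomorphic at $0$ and $\infty$, because $\omega_{h,1}$ is holomorphic above them. Its principal parts are therefore given by (L3), and they determine it.

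For $h=0$, the form $X_*dy-\sum\rho_a\,d\lambda_{X(a)}$ has at most simple poles, at $0$ and $\infty$ only. So it is a multiple of $dx$. This proves (4.4).

**Step 3: the local terms.** At a vital point $a$ with $X(a)\ne c$, the term $V_a$ changes by $-J(\rho_a,\kappa)L(X(a)/c)$.

Suppose that $m$ of the $\deg X$ points over $c$ are vital for $y$. For each point $e$ over $c$, let $\hat r_e$ be the regular part of $\hat y$, viewed as a function of $x$.

- If $e$ was vital, the term $\mathcal V_{-\kappa}[\hat r_e]=-\mathcal V_\kappa[\hat r_e]$ disappears.
- Otherwise, a new term $\mathcal V_\kappa[\hat r_e+\mathcal D_\kappa\lambda_c^\circ]$ appears.

By (4.4), the total change over $c$ is

$$\mathcal V_\kappa\Big[\sum_{X(a)\ne c}\mathcal D_{\rho_a}\lambda_{X(a)}+(\deg X-2m)\,\mathcal D_\kappa\lambda^\circ_c+Ax+A'\Big].$$

The affine term contributes nothing, since $g\ge2$. Add all the changes, use (4.2) and (4.3), and divide by $2-2g$. This gives

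$$\widehat F_g(x,\tilde y)-\widehat F_g(x,y)=\sum_{X(a)\ne c}N_g(\rho_a,\kappa)L(X(a)/c)+\Big(\frac{\deg X}2-m\Big)N_g(\kappa,\kappa)L(1).$$

Since $N_g(-\kappa,\kappa)=-N_g(\kappa,\kappa)$, Theorem 1 turns this into the stated formula.

**Step 4: removing admissibility.** Split the critical points of $X$ over $\mathbb C^*$ into simple ones in the standard way. That is, replace each local form $z^k$ by $z^k+\epsilon z$ and reglue. This gives a holomorphic family $(\Sigma_\epsilon,X_\epsilon)$ that is unchanged near the fibres over $0,c,\infty$.

Keep the poles of $dy$ in those fibres fixed, and move its other poles slightly so that they avoid the critical points. Let $dy_\epsilon$ have these poles, with the original residues and $A$-periods. For small $\epsilon\ne0$ the pair is admissible, so the formula holds.

A generic frame $x+fy$ or $x+f\tilde y$ remains generic for small $\epsilon$. Hence both values of $\mathcal F_g$ are continuous at $\epsilon=0$. The right side is also continuous, since each argument $X(a)/c$ either stays equal to $1$ or stays away from $1$. Letting $\epsilon\to0$ finishes the proof. ∎

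## 5. Proof of Theorem 4

We use the classical realization of the Weyl group by Cremona transformations, and factor each transformation into four mutations.

For a curve of degree $d$ with multiplicities $m_{ij}$, put

$$G=\frac{\mathcal F_g}{b_g}+\sum_i\sum_{j<l}m_{il}\,L(q_{il}/q_{ij})+\frac{3d}2L(1).$$

Appending a marked point of multiplicity zero to the end of a row does not change $G$. Exchanging the labels of $P_{ij}$ and $P_{i,j+1}$ acts on $(\beta,q)$ by the reflection in $\alpha_{ij}$. By inspection, it changes $G$ to $G'$ with

$$G-G'=(\alpha_{ij},\beta)\,L(q^{\alpha_{ij}}).\tag{5.1}$$

### 5.1. One Cremona transformation

Let $\mathcal Y$ be the blow-up of the marked points, with exceptional curves $E_{ij}$. We use the same name for a curve and its strict transform. Put

$$c_i=q_{i1},\qquad Q=c_1c_2c_3,\qquad \ell_i=Z_i+c_{i+2}Z_{i+1}+c_{i+1}^{-1}Z_{i+2}.$$

The line $\ell_i=0$ joins $P_{i+1,1}$ and $P_{i+2,1}$. Assume

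$$Q\,q_{ij}\ne c_i\quad\text{for all }i,j.\tag{5.2}$$

This says that $\ell_i$ contains no marked point of $D_i$.

The quadratic transformation $Z_i'=Z_i\ell_i$ then gives a second presentation, or *model*, of $\mathcal Y$ as a blow-up of the plane. Its sides are the same $D_i$. Its exceptional curves are the $\ell_i$ and the $E_{ij}$ with $j\ge2$. Substitution gives the new marked points

$$q'_{i1}=c_i^2/Q,\qquad q'_{ij}=c_i\,q_{ij}\quad(j\ge2).$$

Write $m_i=m_{i1}$ and $k=m_1+m_2+m_3-d=(\alpha_0,\beta)$. Then $d'=d-k$ and $m_i'=m_i-k$. Thus the class and the character $q$ both transform by the reflection in $\alpha_0$.

Let $\ell_*$ be the line $Z_3+c_2Z_1=0$. Call a smooth rational curve $\Gamma\subset\mathcal Y$ *good* if it meets the union of the curves $D_i,E_{ij},\ell_i,\ell_*$ transversally, at smooth points of that union. Any points of $\Gamma\cap D_i$ are appended to row $i$ with multiplicity one.

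**Lemma 7.** *If $\Gamma$ is good and $m_i<d$ for all $i$, then $G(\Gamma)-G'(\Gamma)=k\,L(Q)$.*

*Proof.* Put $X=Z_1/Z_3$ and $Y=Z_2/Z_3$, and similarly with primes. The transformation factors as

$$U=\frac Y{1+c_2X},\qquad X_1=\frac X{1+U/c_1},\qquad X'=\frac{X_1(1+c_2c_3U)}{c_2},\qquad Y'=c_1U(1+q'_{21}X').$$

So we pass through the pairs $(X,Y)$, $(X,U)$, $(X_1,U)$, $(X',U)$, $(X',Y')$. Each step is a mutation with $\kappa=\pm1$, up to constant factors and an exchange of the two coordinates. Neither of the latter operations affects $\mathcal F_g$.

We check the hypotheses of Theorem 3. The four fibres involved are cut out on $\Gamma$ by

$$\ell_*+E_{21},\qquad\ell_3+E_{11},\qquad\ell_1+E_{31},\qquad\ell_*+\ell_2.$$

They are reduced because $\Gamma$ is good. On each fibre the residue is $-\kappa$ along one component and $0$ along the other.

Since $m_1,m_2<d$, there are branches over some $P_{1j}$ and some $P_{2l}$ with $j,l\ge2$. In all five pairs, these branches have residue vectors $(1,0)$ and $(0,1)$. So each pair of differentials is linearly independent.

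On $\Gamma$, the function $X$ has degree $d$ and $U$ has degree $d-m_2$. The relevant values are

$$X(P_{2j})=-1/q_{2j},\qquad U(P_{1j})=-q_{1j},\qquad U(P_{3j})=-1/(c_2q_{3j}).$$

The second mutation creates $d-m_1-m_2=m_3'$ poles of residue $-1$ over $U=-c_1$. Set

$$A_i=\sum_{j\ge2}m_{ij}L(q_{ij}/c_i),\qquad A_i'=\sum_{j\ge2}m_{ij}L(Qq_{ij}/c_i).$$

By Theorem 3, the four increments of $-\mathcal F_g/b_g$ are

$$\begin{aligned}
&-A_2+\big(\tfrac d2-m_2\big)L(1),\\
&-A_1+A_3'+m_3L(Q)+\big(\tfrac{d-m_2}2-m_1\big)L(1),\\
&-A_3+A_1'-m_3'L(Q)+\big(\tfrac{d-m_2}2-m_3\big)L(1),\\
&+A_2'-\big(\tfrac{d'}2-m_2'\big)L(1).
\end{aligned}$$

For the last line, note that the fourth step is the inverse of the first step in the new model. The sum of the four lines is

$$\sum_i(A_i'-A_i)+kL(Q)-\tfrac{3k}2L(1).$$

Substituting into the definition of $G$ proves the lemma. ∎

### 5.2. Reduction to a line

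Let $C$ be as in Theorem 4. In any model, define its class by its degree and the intersection numbers $m_{ij}=C\cdot E_{ij}\ge0$.

If $d\ge2$, use transpositions to bring the largest entry of each row to the front. Then

$$d(m_1+m_2+m_3)\ge\sum m_{ij}^2=d^2+2,$$

so $k>0$. Condition (5.2) holds by non-resonance, because $\alpha_0+e_{ij}-e_{i1}$ is a real root of degree one. The curve $C$ is not contracted, so $1\le d'<d$. Non-resonance and the equation $(\beta,\beta)=2$ are preserved.

Iterating, we reach a last model in which $C$ is a line of class $\alpha_0$. Thus $\beta$ is a real root, and Menelaus' theorem gives $q^\beta=1$.

Let $s_1,\dots,s_M$ be the successive reflections, in simple roots $\alpha^{(1)},\dots,\alpha^{(M)}$. Put $\gamma_n=s_1\cdots s_{n-1}\alpha^{(n)}$. By construction, $q^{\gamma_n}\ne1$.

Let $\Gamma$ be a curve of class $\beta_\Gamma$ that satisfies the hypotheses of Lemma 7 at every Cremona step. That lemma and (5.1) give

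$$G^{\rm first}(\Gamma)-G^{\rm last}(\Gamma)=\sum_{n=1}^M(\gamma_n,\beta_\Gamma)\,L(q^{\gamma_n}).\tag{5.3}$$

### 5.3. Formula (5.3) holds for $C$

If $C$ is good at every step, there is nothing to prove. In general it might be tangent to an intermediate exceptional curve. We handle this with the following special case of the main theorem of [CCFZ].

**Factorization theorem.** *Let $\Sigma_\tau$ be a holomorphic family of rational curves, smooth for $\tau\ne0$, where $\Sigma_0=\Sigma'\cup\Sigma''$ has one node. Let $x,y$ be logarithms of meromorphic functions on the family, whose zeros and poles lie on disjoint sections avoiding the node. Assume the following.*

- *At the node, $dx\ne0$ on both branches, and the two slopes $dy/dx$ differ.*
- *The zeros of $dx$ that do not tend to the node stay simple and away from those sections, with $dy\ne0$.*
- *The period $t(\tau)=\frac1{2\pi i}\oint y\,dx$ around the neck has a simple zero at $\tau=0$.*

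*Then $F_g(\Sigma_\tau)-\chi_g\,t^{2-2g}\to F_g(\Sigma')+F_g(\Sigma'')$ as $\tau\to0$.*

**An auxiliary family.** Append a general point $P_*$ to the first row and blow it up. Condition (5.2) still holds at every step.

Work in the last model, where $C$ is the line through $P_{11},P_{21},P_{31}$. Replace $q_{11}$ by $e^\tau q_{11}$. The maps $(q_{ij})\mapsto(q'_{ij})$ are locally invertible, so for small $\tau$ the surface and all its models deform.

Let $H$ be a line through $P_*$. Let $C_\tau$ be the conic through the five points

$$P_{11}(\tau),\quad P_{21},\quad P_{31},\quad P_*,\quad H\cap D_2.$$

These conics form a holomorphic family with $C_0=C\cup H$.

The lines through $P_*$ form a base-point-free pencil on $\mathcal Y$. For small $\tau\ne0$, the conics through the first four points form one on $\mathcal Y_\tau$. Fix a sequence of nonzero values $\tau_\nu\to0$. By Bertini's theorem, for very general $H$, the curve $H$ and all the curves $C_{\tau_\nu}$ are good at every step. We may also assume that the node $C\cap H$ lies in the open torus of every model.

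Each of these curves has, on each side, a simple point that is never a Cremona centre. Hence $m_i<d$ at every step. So (5.3) holds for $H$ and for every $C_{\tau_\nu}$.

**The hypotheses of the factorization theorem.** We apply it in the first and last models, in a frame $(x+fy,y)$ with $f$ a general integer. In these two models, $C$ and $H$ have smooth branches transversal to the triangle. So the zeros and poles form disjoint sections. The first two bulleted conditions follow from the choice of $f$ and the transversality of $C$ and $H$.

For the third, write the equation of $C_\tau$ in the last model as $\phi_0+\tau\phi_1+O(\tau^2)$. The quadric $\phi_1$ vanishes at $P_{21}$ and $P_{31}$, but not at $P_{11}$. It therefore has no other zero on the line $C$, and is nonzero at the node. In suitable local coordinates on the torus, the family is thus $uv=\tau\cdot(\text{unit})$. Since $dx\wedge dy\ne0$ at the node, $t(\tau)$ has a simple zero.

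**Passing to the limit.** Mutations preserve $dx\wedge dy$. So the forms $y\,dx$ of the two models differ by an exact form near the node, and they have the same period $t$. The two polar terms $\chi_gt^{2-2g}$ therefore cancel in $G^{\rm first}(C_\tau)-G^{\rm last}(C_\tau)$.

The remaining terms of $G$, and the right side of (5.3), are linear in the class and continuous at $\tau=0$. So the limit of (5.3) for $C_{\tau_\nu}$ is the sum of the identities (5.3) for $C$ and for $H$. Subtracting the known identity for $H$ gives the one for $C$.

### 5.4. The sum over roots

A line is a strip with one point $z_i$. Theorem 2 gives $\mathcal F_g=-\frac12b_gL(1)$ for it, so $G^{\rm last}(C)=L(1)$. Put $\varphi(\alpha)=(\alpha,\beta)L(q^\alpha)$. Then (5.3) reads

$$G(C)=L(1)+\sum_n\varphi(\gamma_n).$$

For $w$ in the Weyl group, let $\operatorname{Inv}(w)=\{\alpha>0:w\alpha<0\}$. Let $s$ be the reflection in a simple root $\alpha$. Then $\operatorname{Inv}(sw)$ is obtained from $\operatorname{Inv}(w)$ either by adding $w^{-1}\alpha$ or by deleting $-w^{-1}\alpha$. Since $\varphi$ is odd, in both cases its sum over the inversion set increases by $\varphi(w^{-1}\alpha)$.

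Apply this along the word $s_\beta=s_1\cdots s_M\,s_{\alpha_0}\,s_M\cdots s_1$. The successive roots $w^{-1}\alpha$ are

$$\gamma_1,\dots,\gamma_M,\quad\beta,\quad-s_\beta\gamma_M,\dots,-s_\beta\gamma_1.$$

Because $q^\beta=1$, we have $\varphi(-s_\beta\gamma_n)=\varphi(\gamma_n)$ and $\varphi(\beta)=2L(1)$. Hence

$$\sum_{\alpha\in\operatorname{Inv}(s_\beta)}\varphi(\alpha)=2\,G(C),$$

which is Theorem 4. ∎

## 6. Examples

Start with very general marked points and a very general line. Apply any sequence of Cremona transformations centred at the marked points. By Bertini's theorem the image of the line is a rigid curve, once its three further boundary points are marked. It is non-resonant, since $q$ is very general subject to $q^\beta=1$.

A transformation centred at three points of multiplicity zero doubles the degree. Repeating it gives rigid curves of degree $d=2^n$, with multiplicities $(2^{n-1},\dots,2,1,1)$ on each side. For these curves, the coefficient of $L(q^{\alpha_0})$ in $\mathcal F_g/b_g$ is $(\alpha_0,\beta)=d/2$.

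**The conic.** For $d=2$, Theorem 4 gives

$$\frac{\mathcal F_g}{b_g}=\frac12\sum_{j,k,l\in\{1,2\}}L(q_{1j}q_{2k}q_{3l})-\sum_iL(q_{i2}/q_{i1})-2L(1).$$

This is the mirror curve of the closed topological vertex. The four classes with invariant $+1$ and the three with invariant $-1$ agree with the A-model computation of [BK].

**The trinodal quartic.** For multiplicities $(2,1,1)$ on each side, put $Q=q_{11}q_{21}q_{31}$. Then

$$\begin{aligned}\frac{\mathcal F_g}{b_g}={}&2L(Q)+\sum_i\sum_{j=2,3}L(Qq_{ij}/q_{i1})+\frac12\sum_{j,k,l\in\{2,3\}}L(Qq_{1j}q_{2k}q_{3l})\\&-\sum_i\sum_{j<l}L(q_{il}/q_{ij})-5L(1).\end{aligned}$$

In the dictionary of [BHM], the integer coefficients in these formulas are 5D BPS indices. The theorems here are statements about topological recursion, and I do not prove that enumerative interpretation for the non-toric curves.
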